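\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\des}{des}

\title[Enumeration of Stack-Sorting Preimages]{Enumeration of Stack-Sorting Preimages by Removing the Largest Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permutation pattern; stack-sorting; Boolean-Catalan numbers.}

\begin{document}

\begin{abstract}
Using his Decomposition Lemma and the kernel method, Defant counted the preimages under West's stack-sorting map $s$ of $\Av(231,321)$, of $\Av(132,231)$, and of the permutations in $\Av(231,312,321)$ with a given number of descents. We derive all three enumerations directly from the recursion $s(LnR)=s(L)s(R)n$, using neither tool. The proof for $\Av(132,231)$ answers a question of B\'ona. The only result we quote without proof is the Lagrange inversion formula, which is used once to extract a coefficient.
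\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Background}
In this article, a \emph{permutation} is a finite word of distinct positive integers, and $S_n$ consists of the permutations with entries $1,\ldots,n$. The \emph{standardization} $\std(\pi)$ of a permutation $\pi$ of length $n$ is the element of $S_n$ whose entries are in the same relative order as those of $\pi$. We call $\pi$ \emph{standardized} if $\pi=\std(\pi)$. An index $i$ with $\pi_i>\pi_{i+1}$ is a \emph{descent}, and $\des(\pi)$ is the number of descents.

\begin{definition}
A permutation \emph{avoids} the pattern $\tau$ if none of its subsequences has standardization $\tau$. The standardized permutations avoiding each of $\tau^{(1)},\ldots,\tau^{(r)}$ form the class $\Av(\tau^{(1)},\ldots,\tau^{(r)})$. We write $\Av_n$ in place of $\Av$ to restrict to length $n$, and $\Av_{n,k}$ to restrict to length $n$ and $k$ descents.
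\end{definition}

West's \emph{stack-sorting map} $s$ \cite{West}, which grew out of an algorithm of Knuth \cite{Knuth}, fixes the empty permutation and satisfies
\begin{equation}\label{Eq:s}
s(LnR)=s(L)\,s(R)\,n
\end{equation}
whenever $n$ is the largest entry of $LnR$. Knuth showed that $|s^{-1}(12\cdots n)|$ is the $n^{\text{th}}$ Catalan number. We denote the generating function of these numbers by
\[C(x)=\frac{1-\sqrt{1-4x}}{2x}.\]

Defant \cite{DefantClass} enumerated the preimages under $s$ of many classes defined by patterns of length $3$ and left several cases as conjectures. He settled three of them in \cite{DefantEnum}. The proofs there rest on the Decomposition Lemma of \cite{DefantCounting}, which expresses $|s^{-1}(\pi)|$ as a sum over hooks drawn on the plot of $\pi$. In each case the lemma leads to a functional equation with a catalytic variable, which is then solved by the kernel method.

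\subsection{Summary of Main Results}
We give short proofs of all three main theorems of \cite{DefantEnum}. The statements are Defant's, and we keep his numbering.

In Section~\ref{Sec:Unbalanced}, we prove that
\[\sum_{n\geq 0}|s^{-1}(\Av_n(231,321))|x^n=\frac{1}{1-xC(xC(x))}.\]
As explained in \cite{DefantEnum}, this series counts the class $\Av(2341,3241,45231)$, whose members are the permutations sorted by $s$ followed by one pass of bubble sort. The original proof ends by checking that both sides are the same root of a quartic. We obtain the nested Catalan series directly from one linear and one quadratic equation.

In Section~\ref{Sec:Boolean}, we show that the preimages of each of $\Av(132,312)$, $\Av(231,312)$, and $\Av(132,231)$ are counted by the Boolean-Catalan numbers, so named by Hossain \cite{Hossain}. Defant proved that the three counts agree in \cite{DefantClass,DefantFertilityWilf} and evaluated the third in \cite{DefantEnum}. The closest earlier work to ours is that of B\'ona \cite{Bona}, who deduced the first two counts from \eqref{Eq:s} and asked for a simple proof of the third. We supply one. We also include a condensed version of his argument, so that the whole theorem is proved here.

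In Section~\ref{Sec:Descents}, we prove that
\[|s^{-1}(\Av_{n,k}(231,312,321))|=\frac{1}{n+1}\binom{n-k-1}{k}\binom{2n-2k}{n}.\]
The sum over $k$ was first found in \cite{DefantClass}, where the refined formula was shown to be equivalent to an identity for order ideals in Young's lattice.

\subsection{General Proof Strategy}
Like B\'ona, we remove the largest entry of $LnR$ and ask how the values in $L$ can interleave with those in $R$. For his two classes, the number of ways is always $2$. For the three classes of \cite{DefantEnum}, it depends on $L$ and $R$, so we count one auxiliary family alongside the preimages. In Section~\ref{Sec:Unbalanced}, we sort all but the first entry of a permutation. In Section~\ref{Sec:Boolean}, we sort several words separately and concatenate the results. In Section~\ref{Sec:Descents}, we record whether the sorted word begins with its smallest entry.

Taking a permutation apart one value at a time while tracking the number of pieces, as in Section~\ref{Sec:Boolean}, is an idea of Fran\c{c}on and Viennot \cite{FV}. Lists of separately sorted words also appear, as lists of decreasing binary trees, in \cite{DefantLogConcave}.

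\section{Removing the Largest Entry}\label{Sec:Removing}
We use three immediate facts throughout. First, $s$ commutes with standardization. Second, if $\sigma$ is nonempty, then $s(\sigma)$ ends with its largest entry. Third, appending a new largest entry to a permutation creates no descent and no occurrence of $132$, $231$, $312$, or $321$.

Knuth's count is the model for our arguments. By \eqref{Eq:s}, the word $s(LnR)$ is increasing exactly when $s(L)$ and $s(R)$ are increasing and all entries of $L$ are smaller than all entries of $R$. Hence $Y=\sum_{n\geq0}|s^{-1}(12\cdots n)|x^n$ satisfies $Y=1+xY^2$, and $Y=C(x)$. Here and below, the factor $x$ makes each coefficient a function of earlier ones, so the power series solution is unique.

\begin{definition}\label{Def:List}
Fix a class $\mathcal C$ defined by avoiding some of the patterns $132,231,312,321$. For $h\geq1$, an \emph{$h$-list of size $n$} is a tuple $(B_1,\ldots,B_h)$ of nonempty permutations whose concatenation lies in $S_n$. Its \emph{output} is $s(B_1)\cdots s(B_h)$. The list is \emph{admissible} if its output lies in $\mathcal C$. Let $F_h$ be the generating function of the admissible $h$-lists, with $x$ marking size.
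\end{definition}

Thus $F_1$ counts the nonempty permutations in $s^{-1}(\mathcal C)$.

\begin{lemma}\label{Lem:Root}
We have
\begin{equation}\label{Eq:Root}
F_1=x(1+2F_1+F_2).
\end{equation}
This remains true if a list with output $\pi$ receives the additional weight $z^{\des(\pi)}$.
\end{lemma}

\begin{proof}
For $LnR\in S_n$, the permutation $s(LnR)$ lies in $\mathcal C$ if and only if $s(L)s(R)$ does, and the two have the same descents. The three terms correspond to the cases in which zero, one, or two of the words $L,R$ are nonempty.
\end{proof}

\section{Enumerating $s^{-1}(\Av(231,321))$}\label{Sec:Unbalanced}

\begin{theorem}[\cite{DefantEnum}]\label{Thm:Unbalanced}
The preimages of $\Av(231,321)$ satisfy
\[\sum_{n\geq 0}|s^{-1}(\Av_n(231,321))|x^n=\frac{1}{1-xC(xC(x))}.\]
\end{theorem}

Call a permutation \emph{tame} if it avoids $231$ and $321$, that is, if no entry is preceded by two larger entries. For a nonempty permutation $\sigma=\sigma_1\cdots\sigma_n$, put
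\[s^*(\sigma)=\sigma_1\,s(\sigma_2\cdots\sigma_n).\]

\begin{lemma}\label{Lem:Glue}
Let $f$ be either $s$ or $s^*$. Let $\sigma=LnR\in S_n$ with $L$ nonempty, and let $m$ be the largest entry of $L$. Then $f(\sigma)$ is tame if and only if
\begin{enumerate}
\item[(a)] $f(L)$ and $s^*(mR)$ are tame, and
\item[(b)] every entry of $L$ other than $m$ is smaller than every entry of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is nonempty, \eqref{Eq:s} gives $f(\sigma)=f(L)\,s(R)\,n$ for both choices of $f$. Suppose this word is tame. Its subsequences $f(L)$ and $m\,s(R)=s^*(mR)$ are then tame. If an entry $a\neq m$ of $L$ exceeded an entry $b$ of $R$, then $b$ would be preceded by the two larger entries $a$ and $m$. So (a) and (b) hold.

Conversely, assume (a) and (b). The larger entries preceding an entry of $f(L)$ all lie in $f(L)$. By (b), the larger entries preceding an entry of $s(R)$ all lie in $m\,s(R)$. In either case, (a) says there is at most one.
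\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Unbalanced}]
Let $A$ count, by length, the nonempty standardized permutations $\sigma$ with $s(\sigma)$ tame. Let $H$ count those with $s^*(\sigma)$ tame.

First suppose $\sigma=nR$ begins with its largest entry. Then $s(\sigma)=s(R)\,n$ is tame exactly when $s(R)$ is tame, while $s^*(\sigma)=n\,s(R)$ is tame exactly when $s(R)$ is increasing. These permutations contribute $x(1+A)$ to $A$ and $xC(x)$ to $H$.

Lemma~\ref{Lem:Glue} applies to all other permutations. Given $\lambda\in S_p$ and $\rho\in S_q$ with $p,q\geq1$, there is exactly one $\sigma=LnR\in S_{p+q}$ that satisfies (b) and has $\std(L)=\lambda$ and $\std(mR)=\rho$. Indeed, (b) says that the entries of $L$ other than $m$ are $1,\ldots,p-1$. Thus $mR$ is obtained by adding $p-1$ to each entry of $\rho$, and $L$ is obtained from $\lambda$ by replacing $p$ with $m$. (For example, $\lambda=\rho=231$ gives $mR=453$, $L=241$, and $\sigma=241653$.) By the lemma, $f(\sigma)$ is tame exactly when $f(\lambda)$ and $s^*(\rho)$ are tame. These permutations therefore contribute $AH$ to $A$ and $H^2$ to $H$. Altogether,
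\[A=x(1+A)+AH\qquad\text{and}\qquad H=xC(x)+H^2.\]

With $K=1/(1-H)$, these equations read $A=x(1+A)K$ and $H=xC(x)K$. The second gives
\[K=1+HK=1+xC(x)K^2,\]
so $K=C(xC(x))$. The first gives $1+A=1/(1-xK)$, which is the theorem.
\end{proof}

\section{Enumerating $s^{-1}(\Av(132,231))$}\label{Sec:Boolean}
The \emph{Boolean-Catalan numbers} $1,2,6,20,72,\ldots$ are the coefficients of the power series $T$ defined by
\begin{equation}\label{Eq:T}
T=x(1+2T+2T^2).
\end{equation}
Solving the quadratic gives the closed form in the next theorem.

\begin{theorem}[\cite{DefantEnum}]\label{Thm:Boolean}
If $\mathcal C$ is any of $\Av(132,312)$, $\Av(231,312)$, and $\Av(132,231)$, then
\[\sum_{n\geq 1}|s^{-1}(\mathcal C\cap S_n)|x^n=T=\frac{1-2x-\sqrt{1-4x-4x^2}}{4x}.\]
\end{theorem}

\begin{proof}[Proof for $\Av(132,231)$]
A permutation avoids $132$ and $231$ if and only if no entry has smaller entries on both sides. Hence $\pi\in S_n$ lies in $\mathcal C$ if and only if $n$ is its first or last entry and deleting $n$ leaves a member of $\mathcal C$.

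Let $h\geq2$, and consider an admissible list $(B_1,\ldots,B_h)$ of size $n$ with output $\pi$. If $n$ belongs to $B_i$, then it is the last entry of $s(B_i)$. So exactly one of the following cases occurs.
\begin{itemize}
\item The entry $n$ is first in $\pi$, which means that $B_1$ consists of $n$ alone. Deleting $B_1$ leaves an $(h-1)$-list.
\item The entry $n$ is last in $\pi$, which means that $B_h=LnR$. Replace $B_h$ by the nonempty words among $L,R$, in that order. This leaves an $(h-1)$-list if both are empty, an $h$-list if only $L$ is empty, an $h$-list if only $R$ is empty, and an $(h+1)$-list if neither is empty.
\end{itemize}
Each of these five operations simply deletes $n$ from the output. Each can be reversed uniquely on any admissible list of size $n-1$ with the appropriate number of words, and the result is admissible. Therefore,
\begin{equation}\label{Eq:Lists}
F_h=x(2F_{h-1}+2F_h+F_{h+1})\qquad(h\geq2).
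\end{equation}

By induction on $n$, equations \eqref{Eq:Root} and \eqref{Eq:Lists} determine the coefficient of $x^n$ in every $F_h$. The series $2^{h-1}T^h$ satisfy the same equations: on substituting them for the $F_h$, equation \eqref{Eq:Root} becomes \eqref{Eq:T}, and \eqref{Eq:Lists} becomes \eqref{Eq:T} multiplied by $(2T)^{h-1}$. Hence $F_h=2^{h-1}T^h$ for all $h$, and $F_1=T$.
\end{proof}

The remaining cases follow B\'ona \cite{Bona}. We use descent sets to treat both at once.

\begin{proof}[Proof for $\Av(132,312)$ and $\Av(231,312)$]
A permutation avoids $132$ and $312$ exactly when each entry is larger than all earlier entries or smaller than all earlier entries. A permutation avoids $231$ and $312$ exactly when it is \emph{layered}: it is a concatenation of decreasing words, called layers, each lying entirely below the next. (Layered permutations clearly avoid both patterns. Conversely, if $LnR$ avoids both, then $L$ lies below $R$ and $R$ is decreasing, so we can take $nR$ as the last layer and induct.) It follows that either class $\mathcal C$ has exactly one member of length $n$ with each descent set $D\subseteq\{1,\ldots,n-1\}$.

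If $(L,R)$ is an admissible $2$-list, then $\std(L)$ and $\std(R)$ lie in $s^{-1}(\mathcal C)$. Now fix $\lambda,\rho\in s^{-1}(\mathcal C)$ of lengths $p,q\geq1$. A $2$-list with standardizations $\lambda,\rho$ is specified by the set of entries in its first word. Taking outputs therefore matches the admissible ones bijectively with the permutations $\pi\in\mathcal C\cap S_{p+q}$ whose first $p$ entries standardize to $s(\lambda)$ and whose last $q$ entries standardize to $s(\rho)$. By the previous paragraph, this condition on $\pi$ says only that these two parts have the same descents as $s(\lambda)$ and $s(\rho)$. We are free to choose whether $p$ is a descent of $\pi$, so there are exactly two such $\pi$. Thus $F_2=2F_1^2$, and comparing \eqref{Eq:Root} with \eqref{Eq:T} gives $F_1=T$.
\end{proof}

\begin{remark}
The identity $F_2=2F_1^2$ holds for all three classes, but for $\Av(132,231)$ it holds only on average. For instance, $(\lambda,\rho)=(1,12)$ comes from three admissible $2$-lists, while $(12,1)$ comes from one. This is why we passed to longer lists.
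\end{remark}

\section{Counting $s^{-1}(\Av_{n,k}(231,312,321))$}\label{Sec:Descents}
We take $\binom ab$ to be $0$ unless $0\leq b\leq a$. We will use Lagrange inversion in the following form \cite[Theorem~5.4.2]{Stanley}: if $\phi(t)$ is a power series over a field of characteristic $0$ with $\phi(0)\neq0$, and $E=x\phi(E)$, then $[x^m]E=\frac1m[t^{m-1}]\phi(t)^m$ for all $m\geq1$.

\begin{theorem}[\cite{DefantEnum}]\label{Thm:Descents}
If $n\geq1$ and $k\geq0$, then
\[|s^{-1}(\Av_{n,k}(231,312,321))|=\frac{1}{n+1}\binom{n-k-1}{k}\binom{2n-2k}{n}.\]
\end{theorem}

\begin{proof}
The class $\mathcal C=\Av(231,312,321)$ consists of the standardized layered permutations whose layers have length $1$ or $2$. Give a list of size $n$ with output $\pi$ the weight $x^nz^{\des(\pi)}$, and now write $A$ for $F_1$. We must find $[x^nz^k]A$. Call a nonempty permutation $\sigma$ \emph{low} if $s(\sigma)$ begins with its smallest entry, and let $P$ be the part of $A$ that counts low permutations.

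Let $(L,R)$ be an admissible $2$-list, and let $p$ be the length of $L$. There are two possibilities for the cut between $s(L)$ and $s(R)$ in the output.
\begin{enumerate}
\item[(i)] The cut falls between two layers. Then $L$ lies below $R$, and their standardizations are arbitrary nonempty members of $s^{-1}(\mathcal C)$. These lists have total weight $A^2$.
\item[(ii)] The cut splits a layer. Then $s(L)$ ends with $p+1$ and $s(R)$ begins with $p$. Exchanging the values $p$ and $p+1$ changes neither $\std(L)$ nor $\std(R)$. It removes one descent from the output and gives a list of type (i) in which $R$ is low. Conversely, in any list of type (i) with $R$ low, $s(L)$ ends with its largest entry $p$ and $s(R)$ begins with its smallest entry $p+1$. These are two layers of length $1$, and the exchange merges them. So the lists of type (ii) have total weight $zAP$.
\end{enumerate}
By Lemma~\ref{Lem:Root},
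\begin{equation}\label{Eq:A}
A=x(1+2A+A^2+zAP).
\end{equation}

We now restrict this count to low permutations $LnR$. The permutation $1$ is low. If exactly one of $L,R$ is nonempty, then $LnR$ is low exactly when that word is low. In case (i), the output begins with $1$ exactly when $L$ is low. In case (ii), it begins with $1$ exactly when $L$ is low and $p\geq2$. Hence
\begin{equation}\label{Eq:P}
P=x\bigl(1+2P+PA+z(P-x)P\bigr).
\end{equation}

Equations \eqref{Eq:A} and \eqref{Eq:P} can be written as
\[A(1-xzP)=x(1+A)^2\qquad\text{and}\qquad(P-x)(1-xzP)=xP(2+A).\]
Multiplying the first by $P-x$ and the second by $A$ gives
\[(P-x)(1+A)^2=PA(2+A)=P(1+A)^2-P,\]
so $P=x(1+A)^2$. Equation \eqref{Eq:A} now becomes
\[A=x(1+A)^2(1+xzA).\]

Thus $A=E(x,xz)$, where $E(x,w)$ is defined by $E=x(1+E)^2(1+wE)$. Put $m=n-k$, so that $[x^nz^k]A=[x^mw^k]E$. This is $0$ if $m\leq0$. For $m\geq1$, Lagrange inversion gives
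\[[x^mw^k]E=\frac1m[t^{m-1}w^k](1+t)^{2m}(1+wt)^m=\frac1m\binom mk\binom{2m}{m-k-1}.\]
If $m\leq k$, both sides of the theorem vanish. If $m>k$, the theorem follows from
\[\frac1m\binom mk=\frac1{m-k}\binom{m-1}{k}\qquad\text{and}\qquad\binom{2m}{m-k-1}=\frac{m-k}{n+1}\binom{2m}{n}.\qedhere\]
\end{proof}

\section{Further Directions}
The equation $E=x(1+E)^2(1+wE)$ also counts ternary trees by vertices and middle edges. So $s^{-1}(\Av_{n,k}(231,312,321))$ has the same size as the set of ternary trees with $n-k$ vertices and $k$ middle edges. The one step toward this equation that we carried out algebraically is the identity $P=x(1+A)^2$, and it would be pleasant to have a direct bijection for it.

Definition~\ref{Def:List} makes sense for any permutation class. One could try it on $\Av(321)$ and $\Av(132,3412)$, two classes whose preimages are left unenumerated in \cite{DefantEnum}.

\begin{thebibliography}{99}

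\bibitem{Bona}
M. B\'ona, Stack-sorting preimages and 0-1 trees. \emph{Discrete Math. Theor. Comput. Sci.} \textbf{28}:1 (2026), \#1. arXiv:2505.18295.

\bibitem{DefantCounting}
C. Defant, Counting 3-stack-sortable permutations. \emph{J. Combin. Theory Ser. A} \textbf{172} (2020). arXiv:1903.09138.

\bibitem{DefantEnum}
C. Defant, Enumeration of stack-sorting preimages via a decomposition lemma. \emph{Discrete Math. Theor. Comput. Sci.} \textbf{22}:2 (2021), \#3. arXiv:1904.02829.

\bibitem{DefantFertilityWilf}
C. Defant, Fertility, strong fertility, and postorder Wilf equivalence. \emph{Australas. J. Combin.} \textbf{76} (2020). arXiv:1904.03115.

\bibitem{DefantLogConcave}
C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers (2026). arXiv:2611.13479.

\bibitem{DefantClass}
C. Defant, Stack-sorting preimages of permutation classes. \emph{S\'em. Lothar. Combin.} \textbf{82} (2020), Art.~B82b. arXiv:1809.03123.

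\bibitem{FV}
J. Fran\c{c}on and G. Viennot, Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi. \emph{Discrete Math.} \textbf{28} (1979), 21--35.

\bibitem{Hossain}
C. Hossain, \emph{Quotients derived from posets in algebraic and topological combinatorics}. Ph.D. thesis, North Carolina State University, 2019.

\bibitem{Knuth}
D. E. Knuth, \emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}. Addison-Wesley, 1968.

\bibitem{Stanley}
R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem{West}
J. West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}. Ph.D. thesis, MIT, 1990.

\end{thebibliography}

\end{document}
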